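\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The structure of $V$-pairs]{The structure of $V$-pairs and the weak maximizing property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pairs of Banach spaces with the $V$-property of Khatskevich, Ostrovskii and Shulman. A pair has this property if and only if, for a fixed $1<p<\infty$, every norm-one operator either attains its norm or factors, through contractions, a compact perturbation of the identity of $\ell_p$. We then classify the $V$-spaces with the compact approximation property. The separable ones are exactly those which embed almost isometrically into an $\ell_p$-sum of finite-dimensional spaces, and all of them have the weak maximizing property. In contrast, we construct a $V$-pair of reflexive spaces without the weak maximizing property, which settles a question of Jung, Mart\'inez-Cervantes and Rueda Zoca.
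\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces are nonzero and over $\K=\mathbb R$ or $\mathbb C$. We write $B_X$ for the closed unit ball of $X$ and $\Lin(X,Y)$ for the space of operators from $X$ to $Y$. A \emph{contraction} is an operator of norm at most one, and $\rho(S)=\lim\|S^n\|^{1/n}$ is the spectral radius. The unit vectors and the coordinate functionals of $\ell_p$ are $e_n$ and $e_n^*$, and $p'$ is the conjugate exponent of $p$.

Following V.A.~Khatskevich, M.I.~Ostrovskii and V.S.~Shulman \cite{KOS}, we call $(X,Y)$ a \emph{$V$-pair} if for each $T\in\Lin(X,Y)$ there is a contraction $B\in\Lin(Y,X)$ with $\rho(TB)=\|T\|$. We call $X$ a \emph{$V$-space} if $(X,X)$ is a $V$-pair. When $T$ attains its norm, $B$ can be taken of rank one, so the condition concerns only the operators which do not attain their norm. For $1<p<\infty$, the $\ell_p$-sums of finite-dimensional spaces \cite{KOS} and the subspaces of $\ell_p$ \cite{O} are $V$-spaces. In the converse direction, Ostrovskii \cite[Theorem 3]{O} proved that a $V$-space whose norm is symmetric with respect to a basis is isometric to some $\ell_p$.

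Two related properties have received much attention. The pair $(X,Y)$ has the \emph{weak maximizing property} (WMP) of \cite{AGPT} if all maximizing sequences of non-norm-attaining operators are weakly null. It has the \emph{compact perturbation property} (CPP) if $T+K$ attains its norm whenever $K$ is compact and $\|T+K\|>\|T\|$. A space $X$ has one of these properties if $(X,X)$ does. Both the $V$-property \cite[Proposition 5]{KOS} and the WMP \cite[Proposition 2.4]{AGPT} imply the CPP, which makes $X$ reflexive by James' theorem.

M.~Jung, G.~Mart\'inez-Cervantes and A.~Rueda Zoca \cite{JMR} compared the three properties and asked whether the $V$-property implies the WMP \cite[Question 3.7]{JMR}. Since then, M.~Han and S.K.~Kim \cite{HK} have connected the WMP and the CPP with Kalton's property $(M)$, and V.~Miranda \cite{Mi} has completed the study of the WMP for the pairs $(L_p,L_q)$. Recently, D.~Garc\'ia, M.~Maestre, D.~Pinasco and I.~Zalduendo \cite{GMPZ} found renormings of $\ell_2$ with the CPP and without the WMP. These are not $V$-spaces, as we shall see.

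The purpose of this paper is to identify the geometry behind the $V$-property. For $1<p<\infty$, let us say that $T\in\Lin(X,Y)$ is \emph{$p$-extremal} if there are contractions $U\colon\ell_p\to X$ and $Q\colon Y\to\ell_p$ such that $QTU-\|T\|I$ is compact. Our first result has no hypothesis on the spaces.

\begin{theorem}\label{thm:pairs}
A pair $(X,Y)$ of Banach spaces is a $V$-pair if and only if there is $1<p<\infty$ such that every operator from $X$ to $Y$ is norm-attaining or $p$-extremal.
\end{theorem}

When $X=Y$, the $\ell_p$-structure spreads over the whole space. Recall from N.J.~Kalton and D.~Werner \cite{KW} that $X$ has \emph{property $(m_p)$} if
\[
\limsup_n\|x+w_n\|^p=\|x\|^p+\limsup_n\|w_n\|^p
\]
for every $x\in X$ and every weakly null sequence $(w_n)$. They proved that a separable reflexive space has $(m_p)$, $1<p<\infty$, if and only if it embeds \emph{almost isometrically} (that is, with distortion $1+\eps$ for every $\eps>0$) into an $\ell_p$-sum of finite-dimensional spaces. Recall also that $X$ has the \emph{compact approximation property} if its identity is a limit of compact operators, uniformly on compact sets. This holds in every space with a basis.

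\begin{theorem}\label{thm:spaces}
A Banach space with the compact approximation property is a $V$-space if and only if it is reflexive and has property $(m_p)$ for some $1<p<\infty$. In that case it has the WMP.
\end{theorem}

So the question of \cite{JMR} has a positive answer for a single space with the compact approximation property. For pairs, which is how it was posed, the answer is negative.

\begin{theorem}\label{thm:example}
There are reflexive Banach spaces $X$ and $Y$, with $1$-unconditional finite-dimensional decompositions, such that $(X,Y)$ is a $V$-pair and fails the WMP.
\end{theorem}

The three theorems are proved in Sections \ref{sec:pairs}, \ref{sec:spaces} and \ref{sec:example}. For the first one, Simons' inequality turns norm attainment into asymptotic estimates, from which we extract copies of $\ell_p$. For the second one, we build an operator which moves the vectors of a copy of $\ell_p$ past those of an arbitrary weakly null sequence, and we show that its essential norm is one. In the third one, a space without the approximation property provides finite-dimensional blocks which operators cannot move onto one another. Section \ref{sec:consequences} collects some consequences.

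\section{Proof of Theorem \ref{thm:pairs}}\label{sec:pairs}

We shall use Simons' inequality \cite{S} in the following form. If $(f_k)$ is a uniformly bounded sequence of real functions on a set $\Omega$, and every infinite convex combination of the $f_k$ attains its supremum, then
\[
\inf\Big\{\sup_\Omega f: f\in\operatorname{conv}\{f_k\}\Big\}\leq\sup_\Omega\limsup_k f_k .
\]

\begin{lemma}\label{lem:simons}
Let $(A_k)\subseteq\Lin(X,Y)$ tend strongly to $0$ and let $L_1,\dots,L_m\in\Lin(X,Y)$ be contractions. Suppose that, for each infinite convex combination $A$ of the $A_k$, each $L_i+A$ is norm-attaining or a contraction. Then for every $\eps>0$ and $k_0$ there is $A\in\operatorname{conv}\{A_k:k\geq k_0\}$ with $\|L_i+A\|\leq1+\eps$ for all $i$.
\end{lemma}

\begin{proof}
Let $\Omega$ consist of $\{1,\dots,m\}\times B_X\times B_{Y^*}$ and one more point $\omega$. Apply Simons' inequality to the functions $f_k(\omega)=1$, $f_k(i,x,y^*)=\re y^*((L_i+A_k)x)$, for $k\geq k_0$.
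\end{proof}

For $1\leq p\leq\infty$ and $s\geq0$, put $\pi_p(s)=\|(s,1)\|_p$.

\begin{lemma}\label{lem:upper}
Let $(z_\alpha)$ be a bounded net in a Banach space $Z$ such that $\limsup\|z+z_\alpha\|\leq\pi_p(\|z\|)$ for all $z\in Z$. If $\alpha_1,\alpha_2,\dots$ are successively chosen large enough, then $Ue_n=\frac n{n+1}z_{\alpha_n}$ defines a contraction from $\ell_p$ (from $c_0$ if $p=\infty$) to $Z$.
\end{lemma}

\begin{proof}
Suppose that $U$ has norm $c<1$ on $\ell_p^{n-1}$. On the unit sphere of $\ell_p^{n-1}\oplus_p\K$ we have
\[
\limsup_\alpha\big\|Ua+t\tfrac n{n+1}z_\alpha\big\|\leq\max\big\{c,\tfrac n{n+1}\big\},
\]
uniformly in $(a,t)$ by compactness. Hence $U$ has norm less than $1$ on $\ell_p^n$ if $\alpha_n$ is large.
\end{proof}

Observe that a norm-one operator $T$ is $p$-extremal as soon as there are contractions $U$, $Q$ with
\begin{equation}\label{eq:diag}
e_n^*(QTUe_n)\longrightarrow1 .
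\end{equation}
Indeed, \eqref{eq:diag} gives $\|QTUe_n-e_n\|\to0$, and we may restrict to a set of coordinates on which these norms are summable.

The next proposition contains the easy half of Theorem \ref{thm:spaces}. Its proof is essentially known; compare \cite[Lemma 1]{O} and \cite[Proposition 3.9]{JMR}.

\begin{proposition}\label{prop:mp}
Let $X$ be reflexive with property $(m_p)$, $1<p<\infty$. Then $X$ has the WMP, and every non-norm-attaining operator on $X$ is $p$-extremal.
\end{proposition}

\begin{proof}
Let $T$ be non-norm-attaining with $\|T\|=1$. If $(x+w_n)$ is a maximizing sequence and $(w_n)$ is weakly null, then
\[
1=\|Tx\|^p+\limsup\|Tw_n\|^p\leq\|Tx\|^p+1-\|x\|^p,
\]
so $x=0$. This proves the WMP.

Take $y_n^*\in B_{X^*}$ with $y_n^*(Tw_n)\to1$. For $z\in X$ and $t>0$ we have $1+t\limsup\re y_n^*(z)\leq\pi_p(t\|z\|)$. Letting $t\to0$ shows that $(y_n^*)$ is weakly null. If $(z_n)\subseteq B_X$ converges weakly to $z$, then
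\[
\limsup|(x^*+y_n^*)(z_n)|\leq\|x^*\|\|z\|+\limsup\|z_n-z\|\leq\pi_{p'}(\|x^*\|)
\]
by $(m_p)$ and H\"older's inequality. The same holds along subsequences, so $\limsup\|x^*+y_n^*\|\leq\pi_{p'}(\|x^*\|)$. Lemma \ref{lem:upper}, applied to $(w_n)$ and $(y_n^*)$ with the same indices, yields $U$ and $Q^*$ satisfying \eqref{eq:diag}.
\end{proof}

To find the exponent $p$ we need a lemma about real functions. It is in the spirit of the proofs that $\ell_p$ occurs in Orlicz sequence spaces \cite[Section 4.a]{LT}, in stable spaces \cite{KM} and in spaces with property $(M)$ \cite{K}. For us it is essential that the exponent obtained be extremal.

\begin{lemma}\label{lem:semigroup}
Let $\F$ be a set of nondecreasing $1$-Lipschitz functions $\phi$ on $[0,\infty)$ with $\phi(s)\geq s$, containing a function other than the identity. Assume that $\F$ is closed under composition, pointwise limits and the dilations $\phi_a(s)=a\phi(s/a)$, $a>0$. Then there is $p\in[1,\infty]$ such that $\pi_p\in\F$ and, for each finite $r>p$, there is $c>0$ with
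\[
\phi(1)\geq1+c\,\phi(0)^r\qquad(\phi\in\F,\ \phi(0)\leq1).
\]
\end{lemma}

\begin{proof}
For $\phi\in\F$ put $M(t)=M_\phi(t)=t\phi(1/t)-1$. This function is nonnegative and nondecreasing, $t\phi(0)-1\leq M(t)\leq t\phi(0)$, and $\phi_a(s)=s(1+M(a/s))$. Consequently, if $\chi=\phi_{a_k}\circ\dots\circ\phi_{a_1}$ and $G(t)=\sum_jM(a_jt)$, then
\begin{equation}\label{eq:comp}
s\big(1+G(1/\chi(s))\big)\leq\chi(s)\leq s\exp G(1/s)\qquad(s>0).
\end{equation}

We claim that \emph{if $\phi$ is not the identity and $p=\sup\{r:M(t)=O(t^r)\text{ as }t\to0\}$, then $\pi_p\in\F$.} Note that $p\geq1$.

Suppose first that $p=\infty$. If $M$ vanishes exactly on some $(0,a]$, the iterates of $\phi_a$ converge to $\pi_\infty$. Otherwise $M>0$ and $\inf_{t\leq1}M(\lambda t)/M(t)=0$ for each $\lambda<1$. For $n\geq2$ choose $a_n\leq1$ with $M((1-\frac1n)a_n)\leq M(a_n)/n^2$, and let $\chi_n$ be the iterate of $\phi_{a_n}$ of order $\lceil n/M(a_n)\rceil$. By \eqref{eq:comp}, $\chi_n(s)\to s$ if $s>1$, and eventually $\chi_n(s)\geq1$ if $s>0$. Hence $\chi_n\to\pi_\infty$.

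Suppose now that $p<\infty$. Fix $n$ and put $\lambda=e^{1/n}$, $r=p+n^{-2}$ and $b_i=\lambda^{ir}M(\lambda^{-i})$. Take $m$ with $\sum_{i\geq m}M(e^n\lambda^{-i})\leq n^{-2}$, and let $\Sigma_N=\sum_{i=m}^Nb_i$. Since $\limsup b_i^{1/i}=\lambda^{r-p}$, we have $\Sigma_N\to\infty$ and $\liminf_N\Sigma_{N+n^2}/\Sigma_{N-n^2}\leq\lambda^2$. So there is $N$ such that
\[
\lambda^{-3}\Sigma_N\leq\sum_{i=m}^Nb_{i-l}\leq\lambda^3\Sigma_N\qquad(|l|\leq n^2).
\]
Form the list $(a_j)$ in which $\lambda^{-i}$ occurs $\lfloor\lambda^{ir}/(pn\Sigma_N)\rfloor$ times, for $m\leq i\leq N$. Let $\chi_n$ and $G_n$ be the corresponding functions in \eqref{eq:comp}. For $t=\lambda^l$ with $|l|\leq n^2$ we obtain
\[
\lambda^{-3}t^r/p-1/n\leq nG_n(t)\leq\lambda^3t^r/p .
\]
By monotonicity, $nG_n(t)\to t^p/p$ locally uniformly on $(0,\infty)$. Now \eqref{eq:comp} gives $\chi_n(s)^p=s^p+1/n+o(1/n)$, locally uniformly on $(0,\infty)$. Therefore the $n$-th iterate of $\chi_n$ tends to $\pi_p$, and the claim is proved.

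By the claim and closedness, there is a largest $p$ with $\pi_p\in\F$. Suppose that the conclusion fails for some finite $r>p$. Dilating, we get $\phi^n\in\F$ with $\phi^n(0)=1$ and $t_n\in(0,1]$ such that $M_n=M_{\phi^n}$ satisfies $M_n(t_n)/t_n^r\to0$. Let $u_n$ maximize $M_n(u)/u^r$ on $[t_n,2]$. As $M_n(2)\geq1$, we have $M_n(t_n)/M_n(u_n)\to0$, and so
\[
M_n(u_nt)\leq(t^r+o(1))M_n(u_n)\qquad(0<t\leq1).
\]
Let $\chi_n$ be the iterate of $\phi^n_{u_n}$ of order $\lceil1/M_n(u_n)\rceil$. By \eqref{eq:comp}, $\chi_n(1/2)\geq1$, and $\chi_n(s)\leq s\exp(3s^{-r}+o(1))$ for $s\geq1$. A subsequence converges to some $\chi\in\F$, different from the identity, with $M_\chi(t)=O(t^r)$. By the claim, this contradicts the maximality of $p$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:main}
Let $(X,Y)$ be a $V$-pair and let $T\in\Lin(X,Y)$ be non-norm-attaining with $\|T\|=1$. Then there are $1<q\leq p<\infty$ and contractions $U\colon\ell_p\to Y$, $Q\colon Y\to\ell_q$ with $\|Ue_n\|\to1$ and $\|T^*Q^*e_n^*\|\to1$.
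\end{lemma}

\begin{proof}
Recall that $(X,Y)$ has the CPP and that $X$ is reflexive. In particular, $T^*$ does not attain its norm either. Take a contraction $B$ with $\rho(TB)=1$ and put $S=BT$, $R=B^*T^*$. Let $\zeta$ be a unimodular point of their spectra (complexifying if $\K=\mathbb R$), and let $g$ be the minimal polynomial of $\zeta$ over $\K$.

\smallskip
\emph{Step 1: test nets.} A \emph{test net} is a bounded net $(w_\alpha)$ in $X$ with $\|g(S)w_\alpha\|\to0$, or a bounded net $(w_\alpha^*)$ in $Y^*$ with $\|g(R)w_\alpha^*\|\to0$. Normalized test nets of both kinds exist, because boundary points of the spectrum are approximate eigenvalues. Division by $g$ shows that, for every polynomial $f$ over $\K$ and every $\kappa\in\K$,
\begin{equation}\label{eq:poly}
\limsup\|f(S)w_\alpha-\kappa w_\alpha\|\leq C|f(\zeta)-\kappa|\limsup\|w_\alpha\|,
\end{equation}
where $C$ depends only on $\zeta$. Taking $f(t)=t^n$ with $n$ large and $\zeta^n$ close to $1$, we get
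\begin{equation}\label{eq:isom}
\|S^kw_\alpha\|-\|w_\alpha\|\longrightarrow0\qquad\text{for every }k .
\end{equation}
The same statements hold for $R$ and $(w_\alpha^*)$. Applied to constant nets, they show that $g(S)$ and $g(R)$ are injective. Hence test nets are weakly null in $X$ and weak$^*$ null in $Y^*$.

\smallskip
\emph{Step 2: a substitute for the approximation property.} Let $b$ be a polynomial with $\|b(S)\|\leq1$, let $L_1,\dots,L_m\in\Lin(X,Y)$ be compact contractions, and let $x\in X$, $x^*\in X^*$, $\eps>0$. We claim that some $f\in\operatorname{conv}\{t,t^2,\dots\}$ satisfies
\begin{equation}\label{eq:f}
\begin{gathered}
|f(\zeta)-1|<\eps,\qquad\|f(S)x\|<\eps,\qquad\|f(S)^*x^*\|<\eps,\\
\|L_i+Tb(S)f(S)\|\leq1+\eps\qquad(1\leq i\leq m).
\end{gathered}
\end{equation}
Since $\|Sz\|<\|z\|$ for $z\neq0$, no orbit of $S$ accumulates at its nonzero starting point. So $S$, complexified if necessary, has no unimodular eigenvalue. By the mean ergodic theorem, the operators $\frac1k\sum_{n=1}^k\omega^nS^n$ and their adjoints tend strongly to $0$ whenever $|\omega|=1$. Put $F(z)=(1+\re z)^N$ and
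\[
f_k(t)=\sum_{n=1}^kF(\zeta^n)t^n\Big/\sum_{n=1}^kF(\zeta^n)
\]
for large $k$. The powers of $\zeta$ are equidistributed for the Haar measure $\mu$ of the closed group they generate, and $\int F\,d\mu>0$. Hence $f_k(S)$ and $f_k(S)^*$ tend strongly to $0$. Moreover $f_k(\zeta)\to\int zF\,d\mu/\int F\,d\mu$, which is within $\eps/2$ of $1$ if $N$ is large. By the CPP, Lemma \ref{lem:simons} applies to the contractions $A_k=Tb(S)f_k(S)$, and \eqref{eq:f} follows.

\smallskip
\emph{Step 3: two semigroups.} If $\|y\|\leq\|x\|$ and $\|x^*\|\leq\|y^*\|$, then all test nets satisfy
\begin{equation}\label{eq:M}
\begin{gathered}
\limsup\big(\|y+Tw_\alpha\|-\|x+w_\alpha\|\big)\leq0,\\
\limsup\big(\|x^*+T^*w^*_\alpha\|-\|y^*+w^*_\alpha\|\big)\leq0 .
\end{gathered}
\end{equation}
We argue as Kalton and Werner \cite{KW} do for $M$-ideals. Take a contraction $L$ of rank at most one with $Lx=y$, and take $f$ as in \eqref{eq:f} with $b=1$. By \eqref{eq:poly}, the vector $(L+Tf(S))(x+w_\alpha)$ is eventually within $O(\eps)$ of $y+Tw_\alpha$. This gives the first inequality. For the second we may assume $\|x^*\|<\|y^*\|$. We then choose $L$ with $L^*y^*=x^*$, require $\|f(S)^*T^*y^*\|<\eps$, and use $(Tf(S))^*=T^*f(R)$.

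Let $\F$ be the set of nondecreasing $1$-Lipschitz functions $\phi$, with $\phi(s)\geq s$, for which some test net satisfies
\[
\limsup\|y+Tw_\alpha\|\leq\phi(\|y\|),\qquad\liminf\|x+w_\alpha\|\geq\phi(\|x\|)
\]
for all $x\in X$ and $y\in Y$. In that case $\|w_\alpha\|\to\phi(0)$, by \eqref{eq:isom}. By \eqref{eq:M}, every universal test net in $X$ defines a member of $\F$, namely
\begin{equation}\label{eq:type}
\phi(s)=\sup_{\|y\|\leq s}\lim_\alpha\|y+Tw_\alpha\| .
\end{equation}
The set $\F$ is closed under dilations and, by the usual iterated limit argument, under pointwise limits. It is closed under composition too: use the vectors $w_\alpha+w'_\beta$, with $\beta$ chosen after $\alpha$. Define $\F^*$ in the same way, with $T^*\colon Y^*\to X^*$ in place of $T$.

Lemma \ref{lem:semigroup} provides exponents with $\pi_p\in\F$ and $\pi_{q'}\in\F^*$. Let $(w_\alpha)$ and $(w_\alpha^*)$ be corresponding test nets. By Lemma \ref{lem:upper} and \eqref{eq:isom}, there are contractions $U$ and $U_1$, defined on $\ell_p$ and $\ell_{q'}$ (or on $c_0$), such that
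\begin{gather*}
Ue_n=\tfrac n{n+1}Tw_{\alpha_n},\qquad U_1e_n=\tfrac n{n+1}T^*w^*_{\beta_n},\\
\|BUe_n\|\to1,\qquad\|T^*B^*U_1e_n\|\to1 .
\end{gather*}
Operators from $c_0$ to the reflexive spaces $X$ and $X^*$ are compact, so $p$ and $q'$ are finite. It remains to prove that $q\leq p$, for then $U$ and $Q=U_1^*B$ are as required.

\smallskip
\emph{Step 4: comparison of the exponents.} Fix $t,\eps>0$ and put $y^*=tw_\beta^*/\|w_\beta^*\|$, $x^*=T^*y^*$. As $(\alpha,\beta)$ varies, the vectors $y^*+w_\alpha^*$ form a test net. So we can fix $\beta$ such that
\[
\liminf_\alpha\|x^*+T^*w_\alpha^*\|\geq\liminf_\alpha\|y^*+w_\alpha^*\|-\eps\geq\pi_{q'}(t)-\eps .
\]
Choose $z_\alpha\in B_X$ norming $x^*+T^*w_\alpha^*$. Along a subnet, $z_\alpha\to z$ weakly and $|w_\alpha^*(Tz_\alpha)|\to a$. With $s=\|z\|$ we get
\begin{equation}\label{eq:tsa}
\pi_{q'}(t)-\eps\leq ts+a .
\end{equation}

We claim that some $\phi\in\F$ satisfies $\phi(s)\leq1$ and $\phi(0)\geq a/2$. Let $\delta>0$ and let $H\subseteq sB_Y$ be finite. There is a polynomial $b$ with
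\[
\|b(S)\|\leq1,\qquad\|g(S)b(S)\|<\delta,\qquad|b(\zeta)-\tfrac12|<\delta .
\]
Indeed, for large $k$ take $b(u)=\frac1{2k}\sum_{n<k}\bar\zeta^nu^n$ if $\zeta\in\K$, and $b(u)=\frac1k\sum_{n<k}\re(\zeta^n)u^n$ otherwise. For $y\in H$ let $L_y$ be a contraction of rank at most one with $L_yz=y$. Take $f$ as in \eqref{eq:f} for these operators and for $\delta$, and put $w=b(S)f(S)z_\alpha$. If $\alpha$ is large, then $\|g(S)w\|<\delta$ and $\|y+Tw\|\leq1+2\delta$ for $y\in H$. Moreover, by \eqref{eq:poly} for $R$,
\[
|w_\alpha^*(Tw)|=\big|\big(b(R)f(R)w_\alpha^*\big)(Tz_\alpha)\big|\geq a/2-O(\delta).
\]
These vectors $w$ form a test net indexed by $(\delta,H)$. The claim follows by applying \eqref{eq:type} to a universal subnet.

Let $r>p$ be finite and let $c$ be given by Lemma \ref{lem:semigroup}. Then
\[
1-s\geq\phi(s)-s\geq\phi(1)-1\geq c(a/2)^r .
\]
By \eqref{eq:tsa},
\[
\pi_{q'}(t)-t\leq\sup_{a\geq0}\big(a-ct(a/2)^r\big)=C_r\,t^{1-r'}\qquad(t>0).
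\]
The left-hand side is asymptotic to $t^{1-q'}/q'$ as $t\to\infty$. Hence $q'\geq r'$ for all $r>p$, that is, $q\leq p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Suppose that $\|T\|=1$ and $QTU-I$ is compact, where $U$ and $Q$ are contractions. Put $B=UQ$. Then $\|TUe_n\|\to1$ and $\|(TB-I)TUe_n\|\to0$, so $\rho(TB)=1$. This proves sufficiency.

Conversely, let $(X,Y)$ be a $V$-pair. Let $T$ be non-norm-attaining of norm one, and let $U$, $Q$ be \emph{any} operators as in the conclusion of Lemma \ref{lem:main}. We show that $p=q$ and that $T$ is $p$-extremal. Let $\iota\colon\ell_q\to\ell_p$ be the inclusion. Choose $x_n\in B_X$ with $e_n^*(QTx_n)\to1$. Then $\|QTx_n-e_n\|\to0$, so $U\iota QT\in\Lin(X,Y)$ has norm one. Hence there is a contraction $B_1\colon Y\to X$ with $\rho(U\iota QTB_1)=1$. It follows that
\[
A=QTB_1U\iota\in\Lin(\ell_q,\ell_q)
\]
has spectral radius and norm equal to one. As $T$ does not attain its norm, neither does $A$. Thus $A$ is not compact, and Pitt's theorem forces $p=q$. By Proposition \ref{prop:mp}, $A$ is $p$-extremal, and therefore so is $T$.

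Finally, suppose that $T$ and $T_1$ lead to exponents $p\leq p_1$. Using the operator $Q$ of $T$ together with the operator $U$ of $T_1$ in the preceding argument, we get $p=p_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:spaces}}\label{sec:spaces}

In the next two lemmas, $X$ is a separable infinite-dimensional $V$-space with the compact approximation property, and $p$ is an exponent given by Theorem \ref{thm:pairs}. A separable reflexive space with the compact approximation property admits compact contractions $K_k$ tending strongly to $I$ \cite{CJ}. After taking convex combinations, also $K_k^*\to I$ strongly.

By the CPP, Lemma \ref{lem:simons} applies to $A_k=I-K_k$. Thus, given $\eps>0$ and finitely many compact operators $L$, there are convex combinations $K$ of arbitrarily late terms of $(K_k)$ such that
\begin{equation}\label{eq:LK}
\|L+I-K\|\leq\max\{\|L\|,1\}+\eps .
\end{equation}
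(If $\|L\|>1$, apply the lemma to $L/\|L\|$.) Using operators $L$ of rank one, as for \eqref{eq:M}, we obtain Kalton's property $(M)$:
\begin{equation}\label{eq:MX}
\|x+w_n\|-\|y+w_n\|\to0\quad\text{if }\|x\|=\|y\|\text{ and }(w_n)\text{ is weakly null}.
\end{equation}

\begin{lemma}\label{lem:h}
There are contractions $U\colon\ell_p\to X$ and $Q\colon X\to\ell_p$ with $QU-I$ compact. For any such pair, the vectors $h_n=Ue_n$ and $h_n^*=Q^*e_n^*$ satisfy:
\begin{enumerate}
\item[(a)] $\|x+th_n\|^p\to\|x\|^p+|t|^p$ for all $x\in X$ and $t\in\K$;
\item[(b)] $\limsup\|L+h_n^*\otimes h_n\|\leq\max\{\|L\|,1\}$ for every compact operator $L$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all compact perturbations of $I$ attained their norm, Lemma \ref{lem:simons} applied to $2(I-K_k)$ would give a compact $K$ with $\|I-K\|<1$, which is impossible. So some compact perturbation of $I$ does not attain its norm. Its norm is one by the CPP, and Theorem \ref{thm:pairs} gives $U$ and $Q$.

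Let $(w_n)$ be weakly null and let $x_m=\|x\|h_m/\|h_m\|$, with $m$ large. By \eqref{eq:MX}, as $n\to\infty$,
\[
\|x+w_n\|^p=\|x_m+w_n\|^p+o(1)\geq\|Qx_m\|^p+\|Qw_n\|^p+o(1).
\]
Since $\|h_m\|$ and $\|Qh_m\|$ tend to $1$, we deduce
\begin{equation}\label{eq:lower}
\liminf\big(\|x+w_n\|^p-\|Qw_n\|^p\big)\geq\|x\|^p .
\end{equation}
This gives one inequality in (a). The other follows from $\|x_m+th_n\|^p\leq\|x\|^p/\|h_m\|^p+|t|^p$ for $n\neq m$.

For (b), let $z_n\in B_X$ and pass to a subsequence along which $z_n\to z$ weakly and $h_n^*(z_n)\to t$. Then $\|z\|^p+|t|^p\leq1$ by \eqref{eq:lower}, while $\|Lz_n+h_n^*(z_n)h_n\|^p\to\|Lz\|^p+|t|^p$ by (a).
\end{proof}

\begin{lemma}\label{lem:flip}
The space $X$ has property $(m_p)$.
\end{lemma}

\begin{proof}
Fix a unit vector $u_0$, a norm-one functional $u_0^*$ with $u_0^*(u_0)=1$, and a normalized weakly null sequence $(v_n)$. By \eqref{eq:MX} and homogeneity, it suffices to find a subsequence along which
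\begin{equation}\label{eq:goal}
\|au_0+bv_n\|^p\longrightarrow a^p+b^p\qquad(0\leq a,b\leq1).
\end{equation}

\emph{Step 1: an operator which exchanges vectors.} Let $J=\{2,5,8,\dots\}$, $\eps_j=2^{-j}$, $D_0=u_0^*\otimes u_0$ and $Z_0=\{tu_0:|t|\leq3\}$. We choose $n_1<n_2<\cdots$ and compact operators $D_j$ with $\|D_j\|\leq2$. For $j\in J$ we put $u_j=v_{n_j}$. For $j\notin J$ we put $u_j=h_{n_j}$ and $D_j=h_{n_j}^*\otimes h_{n_j}$. Let $Z_j$ be the compact set $\overline{D_j(B_X)}\cup\{tu_j:|t|\leq1\}$. We require the following for every $j\geq1$.
\begin{enumerate}
\item The norms $\|D_ju_j-u_j\|$, $\|D_ju_i\|$ and $\|D_iu_j\|$ are at most $\eps_j$, for $0\leq i<j$.
\item $\|D_0+\sum_{i\in H}D_i\|\leq1+\sum_{i\in H}\eps_i$ for all $H\subseteq\{1,\dots,j\}$.
\item If $z\in Z_j$ and $x\in Z_0+\dots+Z_{j-1}$, then $|u_0^*(z)|\leq\eps_j$, and $\|x+z\|$ differs from $\big\|\|x\|u_0+z\big\|$ by at most $\eps_j$.
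\item If $j\notin J$, $0\leq s\leq3$ and $|t|\leq1$, then $\|su_0+tu_j\|$ differs from $\|(s,t)\|_p$ by at most $\eps_j$.
\end{enumerate}
At stage $j$, by \eqref{eq:MX} and compactness, (3) holds for all $z\in2B_X$ on which certain finitely many functionals are small enough. If $j\notin J$, any large $n_j$ works by Lemma \ref{lem:h}. Let $j\in J$. First choose $K$ as in \eqref{eq:LK} for all the operators $L$ occurring in (2) at stage $j-1$, with $I-K$ small on $u_0,\dots,u_{j-1}$ and $(I-K)^*$ small on those functionals. Next choose $n_j$ so that $K,D_0,\dots,D_{j-1}$ are small on $u_j$. Finally put $D_j=K_k(I-K)$ with $k$ large. Then (1) and (3) hold, and (2) follows from
\[
L+D_j=K_k(L+I-K)+(L-K_kL).
\]

Let $j\mapsto\bar\jmath$ be the permutation which exchanges $3i-2$ and $3i$, for each $i$, and fixes $J$. Put $T_j=D_j$ for $j\in J$ and $T_j=h^*_{n_{\bar\jmath}}\otimes u_j$ for $j\notin J$, so that $T_j(B_X)\subseteq Z_j$. The series $T=\sum_{j\geq1}T_j$ converges strongly. Indeed, its part outside $J$ is $U\Sigma Q$ for a partial permutation $\Sigma$ of the coordinates of $\ell_p$. Its part on $J$ has bounded finite subsums by (2), and $X$ does not contain $c_0$. By (4), $\|u_j\|\geq1/2$, so (1) yields
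\begin{equation}\label{eq:swap}
\|Tu_j-u_{\bar\jmath}\|\longrightarrow0 .
\end{equation}

\emph{Step 2: an estimate for $T$.} Let $(w_k)\subseteq B_X$ be weakly null and let $\sigma_0=\limsup\|u_0+w_k\|$. We claim that
\begin{equation}\label{eq:key}
\limsup\|\sigma_0u_0+Tw_k\|\leq2\sigma_0-1 .
\end{equation}
The function $F(s,z)=\|su_0+z\|-s$ is nonincreasing in $s\geq0$. Fix $\sigma_0<\sigma<\tau<3$. Take $n\equiv1\pmod3$ so large that $\gamma=\sum_{j\geq n}\eps_j$ satisfies $(1+\gamma)\sigma_0+\gamma<\sigma<\tau-\gamma$. Applying (2) to $u_0+w_k$ and using (1), we see that for large $k$
\[
s_N:=\Big\|u_0+\sum_{j=n}^ND_jw_k\Big\|\leq\sigma\qquad\text{for all }N\geq n-1.
\]
By (3), $s_j-s_{j-1}\geq F(\sigma,D_jw_k)-\eps_j$, whence $\sum_{j=n}^NF(\sigma,D_jw_k)\leq\sigma-1+\gamma$. If $3$ divides $N$, then (4) gives
\[
\sum_{j=n}^NF(\sigma,T_jw_k)\leq\sigma-1+3\gamma .
\]
On the other hand, by (3) the numbers $t_N=\|\tau u_0+\sum_{j=n}^NT_jw_k\|$ satisfy $t_N\geq\tau-\gamma>\sigma$ and $t_j-t_{j-1}\leq F(\sigma,T_jw_k)+\eps_j$. Therefore $t_N\leq\tau+\sigma-1+4\gamma$ when $3$ divides $N$. Now let $N\to\infty$ and then $k\to\infty$, noting that $T_jw_k\to0$ for each $j<n$. Letting finally $n\to\infty$ and $\sigma,\tau\to\sigma_0$, we get \eqref{eq:key}.

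\smallskip
\emph{Step 3: the essential norm of $T$.} Let $\widetilde T$ be a non-norm-attaining compact perturbation of $T$, and let $c=\|\widetilde T\|$. By Theorem \ref{thm:pairs}, there are contractions $U_1$, $Q_1$ with $Q_1\widetilde TU_1-cI$ compact. Lemma \ref{lem:h}(a) applies to the pairs $(U_1,Q_1\widetilde T/c)$ and $(\widetilde TU_1/c,Q_1)$. So, for $w_k=tU_1e_k$ and $0<t\leq1$, inequality \eqref{eq:key} reads
\[
1+t^p+c^pt^p\leq\big(2(1+t^p)^{1/p}-1\big)^p .
\]
The right-hand side is $1+2t^p+o(t^p)$ as $t\to0$. Hence $c\leq1$.

We may thus apply Lemma \ref{lem:simons} to $A_k=T(I-K_k)$, and we conclude that the distance from $T$ to the compact operators is at most one. In particular, $\limsup(\|Tw_k\|-\|w_k\|)\leq0$ for every weakly null sequence $(w_k)$.

By \eqref{eq:swap}, $T$ asymptotically exchanges the weakly null sequences $(au_{3i-2}+bu_{3i-1})_i$ and $(bu_{3i-1}+au_{3i})_i$. So their norms differ by $o(1)$. By (3) and (4), these norms are $\|au_0+bu_{3i-1}\|+o(1)$ and $\|(a,b)\|_p+o(1)$, respectively. This is \eqref{eq:goal}.
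\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
Sufficiency and the WMP follow from Proposition \ref{prop:mp} and Theorem \ref{thm:pairs}. Conversely, let $X$ be a $V$-space with the compact approximation property. We may assume that $X$ is infinite-dimensional. As $X$ is reflexive, each separable subspace lies in a separable $1$-complemented one \cite{L}. The latter inherits the compact approximation property and the $V$-property \cite[Proposition 4]{KOS}, so it has some $(m_p)$ by Lemma \ref{lem:flip}. These subspaces form a directed family, and an infinite-dimensional reflexive space has $(m_p)$ for at most one $p$. Hence a single $p$ works for all of them, and $X$ has $(m_p)$.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

We construct two reflexive spaces $X$ and $X'$ and take $Y=(X')^*$, so that operators from $X$ to $Y$ are bilinear forms on $X\times X'$. Vectors concentrated on one block will witness the failure of the WMP, and vectors spread over many blocks will give the $V$-property.

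We begin with the blocks $(E_n,|\cdot|)$, each of which carries a bilinear form $[\cdot,\cdot]$. A \emph{compatible pair} $(\nu,\nu')$ is a choice of two norms on each $E_n$, equivalent to $|\cdot|$ with constants independent of $n$, such that $|[e,e']|\leq\nu(e)\nu'(e')$.

\begin{lemma}\label{lem:blocks}
There are finite-dimensional spaces $(E_n,|\cdot|)$, bilinear forms $[\cdot,\cdot]$ on them whose norms are at most $1$ and tend to $1$, and a countable set $\mathcal N$ of compatible pairs, containing $(2^j|\cdot|,2^{-j}|\cdot|)$ for all $j\in\mathbb Z$, with the following property.

Let $T_{nm}$ be bilinear forms on $E_n\times E_m$ whose norms with respect to each $(\nu,\nu')\in\mathcal N$ have upper limit at most $\theta$ as $n,m\to\infty$. Then, for every $\eps>0$ and all large $n$ and $m$,
\[
|T_{nm}(e,e')|\leq\eps|e||e'|+\begin{cases}\theta\,|[e,e']|&\text{if }n=m,\\0&\text{if }n\neq m.\end{cases}
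\]
\end{lemma}

\begin{proof}
Let $Z$ be a Banach space without the approximation property \cite{E}. By Grothendieck's criterion \cite[Theorem 1.e.4]{LT}, there are null sequences $(z_i)\subseteq Z\setminus\{0\}$ and $(z_i^*)\subseteq Z^*$, and summable $\lambda_i\geq0$, such that
\begin{equation}\label{eq:groth}
\sum_i\lambda_iz_i^*(z)z_i=0\quad(z\in Z),\qquad\sum_i\lambda_iz_i^*(z_i)\neq0 .
\end{equation}
Let $C$ and $C'$ be the closed absolutely convex hulls of the two sequences. Then $D=C\times C'$ is compact and spans a separable normed subspace $W$ of $Z\oplus Z^*$. On $W$ put
\[
[(z,f),(z',f')]=\kappa\,(f'(z)+f(z')),
\]
with $\kappa>0$ chosen so that the maximum modulus on $D\times D$ is $1$.

For integers $k_1<k_2<\cdots$, let $A_n=\spn\{z_i:i\leq k_n\}$ and $W_n=A_n\times\spn C'$. On $W_n$ define $q_n(z,f)=(z,f|_{A_n})$. Let $E_n=q_n(W_n)$, with unit ball $q_n(D\cap W_n)$. The form passes to $E_n$. Its norms there are at most $1$, and they tend to $1$ because $\bigcup_n(D\cap W_n)$ is dense in $D$. We choose the $k_n$ inductively so that, in the projective norm of $E_n\otimes E_m$,
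\begin{equation}\label{eq:trace}
\Big\|\sum_{i\leq k_n}\lambda_i\,q_n(z_i,0)\otimes q_m(0,z_i^*)\Big\|\leq\frac1n\qquad(m<n).
\end{equation}
To see that this is possible, fix a basis $(f_l)$ of $(\spn C')|_{A_m}$ and biorthogonal vectors $a_l\in A_m$. The tensor equals $\sum_l(y_l,0)\otimes(0,f_l)$, where $y_l=\sum_{i\leq k_n}\lambda_iz_i^*(a_l)z_i$. By \eqref{eq:groth}, $y_l\in M_m(\sum_{i>k_n}\lambda_i)C$ for a constant $M_m$ depending only on $m$. So any large $k_n$ will do.

Next, let $u,u'\in W$ be nonzero and let $\gamma>|[u,u']|^{1/2}$. Take $a,a'\in W^*$ with $a(u)=a'(u')=1$. If $R$ is large, the continuous seminorms
\[
\mu(x)=\gamma|a(x)|+R\|x-a(x)u\|,\qquad\mu'(x)=\gamma|a'(x)|+R\|x-a'(x)u'\|
\]
satisfy $|[x,x']|\leq\mu(x)\mu'(x')$ on $W\times W$, and $\mu(u)\mu'(u')=\gamma^2$. By the Lindel\"of property of $W\times W$, there are countably many such pairs $(\mu_\beta,\mu'_\beta)$ with
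\begin{equation}\label{eq:inf}
\inf_\beta\mu_\beta(u)\mu'_\beta(u')=|[u,u']|\qquad(u,u'\in W).
\end{equation}
For each $\beta$ and $l\in\mathbb N$ define $\nu(e)=\inf\{\mu_\beta(u):q_nu=e\}+|e|/l$ on $E_n$, and define $\nu'$ from $\mu'_\beta$ in the same way. Let $\mathcal N$ consist of these compatible pairs and of the pairs $(2^j|\cdot|,2^{-j}|\cdot|)$.

Let $(T_{nm})$ be as in the statement. It is enough to check the conclusion along arbitrary sequences $n_j,m_j\to\infty$, taking limits along a free ultrafilter. Let $\mathcal W$ be the space of sequences $\mathbf u=(u_j)$, with $u_j\in W_{n_j}$, which lie in some multiple of $D$. Define $\mathcal W'$ likewise with $m_j$. Such sequences have limits $u,u'\in W$, and the $q_{n_j}u_j$ and $q_{m_j}u_j'$ represent all bounded sequences in the corresponding blocks. Put
\[
t(\mathbf u,\mathbf u')=\lim_jT_{n_jm_j}(q_{n_j}u_j,q_{m_j}u'_j).
\]
The hypothesis and \eqref{eq:inf} give $|t(\mathbf u,\mathbf u')|\leq\theta|[u,u']|$. This settles the case $n_j=m_j$.

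A bilinear form which vanishes wherever another one does is a multiple of it. Hence $t(\mathbf u,\mathbf u')=\xi\,[u,u']$ for a scalar $\xi$. Suppose that $n_j>m_j$ along the ultrafilter. Apply $T_{n_jm_j}$ to the tensor in \eqref{eq:trace} and pass to the limit, which is allowed because $(\lambda_i)$ is summable. We get $\xi\kappa\sum_i\lambda_iz_i^*(z_i)=0$, so $\xi=0$ by \eqref{eq:groth}. The case $n_j<m_j$ is symmetric.
\end{proof}

We now assign a compatible pair to each scale $\delta>0$. Two compatible pairs $(\nu_0,\nu_0')$ and $(\nu_1,\nu_1')$ are joined, for $R$ large, by the path of compatible pairs
\[
\big(\max\{e^{-t^+}\nu_0,e^{-t^-}\nu_1\},\ \max\{e^{-t^+}\nu'_0,e^{-t^-}\nu'_1\}\big),\qquad-R\leq t\leq R .
\]
Concatenating such paths, we get compatible pairs $(\nu^t,\nu'^{\,t})_{t\geq0}$ which start at $(|\cdot|,|\cdot|)$, pass through each member of $\mathcal N$ at arbitrarily large times, and whose logarithms are $1$-Lipschitz in $t$. Let $(|\cdot|_\delta,|\cdot|'_\delta)$ be the pair at time $\frac12\log(1+\log^+\frac1{2\delta})$. Both norms equal $|\cdot|$ for $\delta\geq1/2$, and both satisfy
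\begin{equation}\label{eq:slow}
(\delta/\eta)^{\eps(\eta)}|e|_\eta\leq|e|_\delta\leq(\eta/\delta)^{\eps(\eta)}|e|_\eta\qquad(0<\delta\leq\eta),
\end{equation}
where $\eps(\eta)\leq1/2$ and $\eps(\eta)\to0$ as $\eta\to0$. All estimates below are uniform in the index of the block.

Put $c(\delta)=\sqrt{(1-\delta^2)^+}$, $\Delta=(0,\frac12]\cup\{2\}$ and $\Delta'=(0,\frac12]$. A \emph{word} is a finite, possibly empty, sequence of \emph{letters} $(n_1,\delta_1),\dots,(n_k,\delta_k)$, with distinct $n_i\geq1$ and with $\delta_i\in\Delta$, such that
\begin{equation}\label{eq:word}
i<l\ \text{ and }\ n_i>n_l\quad\Longrightarrow\quad\delta_i\geq\delta_l .
\end{equation}
It is \emph{increasing} if $n_1<\dots<n_k$. Let $x=(x(n))_{n\geq0}$ be finitely supported, with $x(0)\in\K$ and $x(n)\in E_n$ for $n\geq1$. The \emph{value} of the word at $x$ is $s_k$, where
\begin{equation}\label{eq:value}
s_0=|x(0)|,\qquad s_i=c(\delta_i)s_{i-1}+\delta_i|x(n_i)|_{\delta_i}.
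\end{equation}
Let $\|x\|$ be the supremum of the values of all words, and let $X$ be the completion. Define $X'$ in the same way from $\Delta'$ and the norms $|\cdot|'_\delta$. In both spaces the coordinates form a $1$-unconditional finite-dimensional decomposition. With increasing words only, this would be a vector-valued version of Kalton's iterated norms \cite{K}. Condition \eqref{eq:word} also allows letters of small scale to be postponed.

The $i$-th letter contributes the term $\delta_i|x(n_i)|_{\delta_i}\prod_{l>i}c(\delta_l)$ to the value. Deleting letters leaves a word, and lowers the value by at most the sum of the deleted terms. By \eqref{eq:slow}, $\delta|e|_\delta\leq\sqrt\delta\,|e|$ for $\delta\leq1/2$.

For $e\neq0$ let $d(e)$ be the unique $d>0$ with $|e|_d=d$, and let $d(0)=0$. Put
\[
\Phi(x)=\sum_{n\geq1}d(x(n))^2,\qquad N(s,e)=\sup_{\delta\in\Delta}\big(c(\delta)s+\delta|e|_\delta\big).
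\]
By \eqref{eq:slow}, $d(e)\to0$ if and only if $|e|\to0$, and $d(te)\leq t^{2/3}d(e)$ for $0\leq t\leq1$. The same inequality shows that, for $0<b<\infty$,
\begin{equation}\label{eq:d}
\delta\to0\ \text{ and }\ |e|_\delta/\delta\to b\quad\Longrightarrow\quad d(e)/\delta\to b .
\end{equation}
Moreover, locally uniformly in $s\in(0,\infty)$,
\begin{equation}\label{eq:N}
N(s,e)^2=s^2+(1+o(1))\,d(e)^2\qquad(|e|\to0),
\end{equation}
and the single choice $\delta=d(e)/s$ gives the same asymptotics. To check this, note that $\delta=2$ is irrelevant once $2|e|\leq s$. For $d=d(e)$ and $\delta=ud\leq1/2$, the quotient $(c(\delta)s+\delta|e|_\delta-s)/d^2$ is at most $\max\{u^{1/2},u^{3/2}\}-su^2/2$. It tends to $u-su^2/2$ locally uniformly in $u>0$, and the maximum of this limit is $1/(2s)$, attained at $u=1/s$. The analogous objects $d'$, $\Phi'$, $N'$ for $X'$ have the same properties.

A \emph{tail sequence} is a bounded sequence $(w_k)$ of finitely supported vectors with $\min\operatorname{supp}w_k\to\infty$. It is \emph{diffuse} if $\max_n|w_k(n)|\to0$, and \emph{atomic} if each $w_k$ is supported on one index.

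\begin{lemma}\label{lem:space}
The following hold in $X$, and likewise in $X'$.
\begin{enumerate}
\item[(a)] If the $h_k$ are finitely supported, $h_k(0)=0$, $\max_n|h_k(n)|\to0$ and $\Phi(h_k)\to b^2<\infty$, then $\|h_k\|\to b$.
\item[(b)] $\Phi$ is bounded on bounded sets, and the space is reflexive.
\item[(c)] If $(h_k)$ is diffuse, then $\limsup\|x+h_k\|^2\leq\|x\|^2+\limsup\|h_k\|^2$ for every $x$.
\item[(d)] Let $(h_k)$ be diffuse, and let $(u_k)$ be bounded, with supports of bounded cardinality and with $u_k$ disjoint from $h_k$. Then $\|u_k+h_k\|^2\geq\|u_k\|^2+\|h_k\|^2-o(1)$.
\item[(e)] Let $(w_k)$ be a tail sequence and $\eps>0$. Along a subsequence there are disjoint restrictions $v_k$, $h_k$ of $w_k$ such that $\|w_k-v_k-h_k\|\leq\eps$, the supports of the $v_k$ have bounded cardinality, and $(h_k)$ is diffuse.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We prove more. Run the recursion \eqref{eq:value} at $h_k$ from an arbitrary initial value $s_0=s\geq0$. Then:
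\begin{itemize}
\item[($*$)] every word gives at most $(s^2+b^2)^{1/2}+o(1)$, and there are increasing words on the supports of the $h_k$, with scales tending uniformly to $0$, which give $(s^2+b^2)^{1/2}+o(1)$.
\end{itemize}
For $s>0$ this follows by iterating \eqref{eq:N}. The case $s=0$ follows because the outcome of the recursion is $1$-Lipschitz in $s$.

(b) Let $\|x\|\leq M$, so that $|x(n)|\leq2M$ for all $n$. By (a) and unconditionality, there is $\eps>0$, depending only on $M$, such that the coordinates with $|x(n)|<\eps$ contribute at most $M^2+1$ to $\Phi(x)$. If $j$ coordinates satisfy $|x(n)|\geq\eps$, an increasing word of constant scale $\delta$ has value at least $\eps\delta^{3/2}\sum_{i<j}c(\delta)^i$. Since $\sum_{i\geq0}c(\delta)^i\geq\delta^{-2}$, a small $\delta$ bounds $j$ in terms of $M$. So $\Phi$ is bounded on bounded sets.

By (a), vectors with $x(0)=0$ and $\Phi(x)$ small have small norm. Hence the decomposition is boundedly complete. An average of $m$ disjoint unit vectors has $\Phi=O(m^{-1/3})$, so bounded block sequences are weakly null and the decomposition is shrinking. Reflexivity follows.

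(c) We may assume that $x$ is supported on $[0,m]$ and $h_k$ beyond $m$. Fix $\eta<1/2$. From a given word delete the letters with $n\leq m$ and $\delta<\eta$, and those with $n>m$ and $\delta\geq\eta$. Its value at $x+h_k$ drops by at most
\[
\sqrt\eta\sum_{n=1}^m|x(n)|+\frac{2\max_n|h_k(n)|}{1-c(\eta)} .
\]
By \eqref{eq:word}, the remaining letters with $n\leq m$ precede all those with $n>m$. The former produce a value at most $\|x\|$. Apply ($*$) to the latter, along subsequences where $\Phi(h_k)$ converges, and let $\eta\to0$.

(d) We may assume that $\|u_k\|$ and $\Phi(h_k)$ converge. Take an almost optimal word for $u_k$, with indices in its support, and delete the letters of scale less than $\eta$. This costs $O(\sqrt\eta)$. For large $k$, condition \eqref{eq:word} allows us to append the increasing word for $h_k$ given by ($*$) with $s=\lim\|u_k\|$. Now let $\eta\to0$.

(e) Arrange the numbers $d(w_k(n))^2$ in decreasing order as $a_{k,1},a_{k,2},\dots$. Along a subsequence, $a_{k,i}\to a_i$ for every $i$, and $\sum a_i<\infty$ by (b). Choose $j_k\to\infty$ with $\sum_{i\leq j_k}|a_{k,i}-a_i|\to0$. Let $v_k$ consist of the first $j$ coordinates in this arrangement, and $h_k$ of those after the $j_k$-th. Then $(h_k)$ is diffuse and $\Phi(w_k-v_k-h_k)\to\sum_{i>j}a_i$. By (a), any large $j$ works.
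\end{proof}

\begin{lemma}\label{lem:holder}
Let $x\in X$ and $x'\in X'$ be supported on $[0,m]$, and let $v\in X$ and $v'\in X'$ be supported beyond $m$. Then
\[
\|x\|\|x'\|+\sum_{n>m}|[v(n),v'(n)]|\leq\|x+v\|\,\|x'+v'\| .
\]
\end{lemma}

\begin{proof}
Appending a letter shows that $\|x+e\|\geq N(\|x\|,e)$ if $e$ lies in a block beyond $m$, and similarly in $X'$. By induction it suffices to prove
\[
ss'+|[e,e']|\leq N(s,e)N'(s',e').
\]
By homogeneity we may assume $N(s,e)=1$, so $s\leq1$. If $s\leq c(1/2)$, take $\delta=1/2$; the scale $2$ gives $|e|_\delta=|e|\leq\delta$. If $c(1/2)<s<1$, take $\delta$ with $c(\delta)=s$; then $s^2+\delta|e|_\delta\leq1$ gives $|e|_\delta\leq\delta$ again. In both cases
\[
ss'+|[e,e']|\leq c(\delta)s'+\delta|e'|'_\delta\leq N'(s',e').
\]
If $s=1$, then $|e|_\delta\leq\delta$ for all small $\delta$. So $e=0$ and the inequality is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
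Let $Y=(X')^*$. As $X'$ is reflexive, an operator from $X$ to $Y$ attains its norm if and only if the associated bilinear form does.

\smallskip
\emph{The WMP fails.} As in \cite{GMPZ}, we use a diagonal operator and a flat direction. Define
\[
J(x,x')=\sum_{n\geq1}\frac n{n+1}[x(n),x'(n)] .
\]
By Lemma \ref{lem:holder}, $|J(x,x')|<1$ on $B_X\times B_{X'}$. Choose $a_n,a_n'\in E_n$ with $|a_n|=|a_n'|=1$ and $[a_n,a_n']\to1$. Let $x_n$ have coordinates $x_n(0)=3/4$ and $x_n(n)=a_n/2$, and let $x_n'$ have coordinate $x_n'(n)=2a_n'$, all the others being zero. Since $\delta|e|_\delta$ and $\delta|e|'_\delta$ increase with $\delta$,
\[
\|x_n\|=N(3/4,a_n/2)=1,\qquad\|x_n'\|=N'(0,2a_n')=1 .
\]
Also $J(x_n,x_n')\to1$. So $J$ does not attain its norm, and its maximizing sequence $(x_n)$ is not weakly null.

\smallskip
\emph{The pair is a $V$-pair.} Let $T$ be a non-norm-attaining bilinear form on $X\times X'$ of norm one. Let $\theta\leq1$ be the supremum of $\limsup|T(h_k,h_k')|$ over all diffuse sequences in the two unit balls. We will prove that $\theta=1$.

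Let $(\nu,\nu')\in\mathcal N$, and let $(w_k)\subseteq X$ and $(w'_k)\subseteq X'$ be tail sequences, each of them atomic or diffuse. Put $\omega=\limsup\nu(w_k)$ in the atomic case and $\omega=\limsup\|w_k\|$ in the diffuse case. Define $\omega'$ similarly, using $\nu'$. We claim that
\begin{equation}\label{eq:spread}
\limsup|T(w_k,w_k')|\leq\theta\,\omega\,\omega' .
\end{equation}
Passing to a subsequence, we may assume that $T(w_k,w_k')$ converges, that $\omega$ and $\omega'$ are nonzero limits, and that both sequences have successive supports. Since they are weakly null, we may also assume $\sum_{k\neq l}|T(w_k,w_l')|<\infty$. Take scales $\delta_j\to0$ at which the pair of norms is $(\nu,\nu')$, and set
\[
H_j=\delta_j\sum_{k\in I_j}w_k,\qquad H_j'=\delta_j\sum_{k\in I_j}w_k',
\]
where $I_j$ consists of $\lceil\delta_j^{-2}\rceil$ sufficiently large integers. By \eqref{eq:d}, $\Phi(\delta_jw_k)/\delta_j^2\to\omega^2$ as $j\to\infty$, uniformly in $k\in I_j$. In the atomic case, use \eqref{eq:d} with $\delta=\delta_j$. In the diffuse case, use its consequence that $d(\delta_je)/d(e)\to\delta_j$ as $|e|\to0$, for fixed $j$. By Lemma \ref{lem:space}(a), $(H_j)$ is diffuse and $\|H_j\|\to\omega$, and similarly for $(H_j')$. Since $T(H_j,H_j')\to\lim T(w_k,w_k')$, the claim follows.

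If one sequence is atomic and the other diffuse, then \eqref{eq:spread} for the pairs $(2^j|\cdot|,2^{-j}|\cdot|)$ gives $T(w_k,w_k')\to0$. For two atomic sequences, \eqref{eq:spread} says that the restrictions of $T$ to $E_n\times E_m$ satisfy the hypothesis of Lemma \ref{lem:blocks}. Now let $(v_k)$, $(v_k')$ be tail sequences with supports of bounded cardinality, so that they are finite sums of atomic ones, and let $(h_k)$, $(h_k')$ be diffuse. We conclude that
\begin{equation}\label{eq:split}
|T(v_k+h_k,v_k'+h_k')|\leq\theta\Big(\sum_n|[v_k(n),v_k'(n)]|+\|h_k\|\|h_k'\|\Big)+o(1).
\end{equation}

Choose finitely supported unit vectors with $T(x_k,x_k')\to1$, converging weakly to $x$ and $x'$. Let $P_m$ be the restriction to $[0,m]$. If $m_k\to\infty$ slowly enough, then $P_{m_k}x_k\to x$ and $P_{m_k}x'_k\to x'$ in norm. The tail sequences $w_k=x_k-P_{m_k}x_k$ and $w_k'=x_k'-P_{m_k}x_k'$ therefore satisfy
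\[
T(x,x')+T(w_k,w_k')\longrightarrow1 .
\]
Given $\eps>0$, decompose both as in Lemma \ref{lem:space}(e). For fixed $m$, unconditionality gives $\|P_mx+v_k+h_k\|\leq1+o(1)$. So $\|P_mx+v_k\|^2+\|h_k\|^2\leq1+o(1)$ by Lemma \ref{lem:space}(d), and likewise in $X'$. By Lemma \ref{lem:holder} and the Cauchy--Schwarz inequality, the bracket in \eqref{eq:split} is at most $1-\|P_mx\|\|P_mx'\|+o(1)$. Letting $k\to\infty$, $m\to\infty$ and $\eps\to0$, we obtain
\[
1\leq|T(x,x')|+\theta\,(1-\|x\|\|x'\|).
\]
If $x$ and $x'$ were both nonzero, we would have $|T(x,x')|<\|x\|\|x'\|$, contradicting $\theta\leq1$. Hence one of them is zero, and $\theta=1$.

A diagonal argument now gives diffuse sequences in the unit balls with $T(h_k,h_k')\to1$. By Lemma \ref{lem:space}(c) and Lemma \ref{lem:upper}, there are contractions $U\colon\ell_2\to X$ and $U'\colon\ell_2\to X'$ with $T(Ue_n,U'e_n)\to1$. This is \eqref{eq:diag} with $Q=(U')^*$. Thus $T$ is $2$-extremal, and $(X,Y)$ is a $V$-pair by Theorem \ref{thm:pairs}.
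\end{proof}

\section{Consequences for the $V$-property, the WMP and the CPP}\label{sec:consequences}

If $QTU-I$ is compact, then the compression of $QTU$ to the coordinates beyond some $n$ is invertible. So Theorem \ref{thm:pairs} gives the following.

\begin{corollary}\label{cor:complemented}
Let $(X,Y)$ be a $V$-pair. There is $1<p<\infty$ such that every non-norm-attaining operator maps some complemented copy of $\ell_p$ in $X$ isomorphically onto a complemented subspace of $Y$.
\end{corollary}

A space with the Dunford--Pettis property has no such complemented subspace. Corollary \ref{cor:complemented} therefore contains \cite[Proposition 3.10]{JMR}, by which all operators of a $V$-pair with such a range space attain their norm.

Theorem \ref{thm:spaces} and the theorem of Kalton and Werner quoted in the introduction also solve the renorming problem for separable spaces with the compact approximation property.

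\begin{corollary}\label{cor:iso}
Let $X$ be separable with the compact approximation property.
\begin{enumerate}
\item $X$ is a $V$-space if and only if it embeds almost isometrically into an $\ell_p$-sum of finite-dimensional spaces, for some $1<p<\infty$.
\item $X$ is isomorphic to a $V$-space if and only if it embeds isomorphically into such a sum.
\end{enumerate}
\end{corollary}

In such a sum, every normalized weakly null sequence has a subsequence equivalent to the basis of $\ell_p$. Hence no equivalent norm makes a $V$-space of $L_p[0,1]$ for $p\neq2$, of $\ell_p\oplus\ell_q$ for $p\neq q$, or of Tsirelson's space. For the same reason, a space with a subsymmetric basis is isomorphic to a $V$-space only if that basis is equivalent to the basis of some $\ell_p$. This is an isomorphic counterpart of \cite[Theorem 3]{O}.

Since $(m_p)$ passes to subspaces, Proposition \ref{prop:mp} gives one more consequence.

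\begin{corollary}
Every closed subspace of a $V$-space with the compact approximation property is a $V$-space and has the WMP.
\end{corollary}

\begin{remark}
For a single space with the compact approximation property we now have
\[
V\text{-property}\ \Longrightarrow\ \text{WMP}\ \Longrightarrow\ \text{CPP},
\]
and neither implication can be reversed. Indeed, the spaces $X_c$ of \cite{GMPZ} have the CPP and fail the WMP, so they are not $V$-spaces. Their duals have the WMP, and they are not $V$-spaces either, because the $V$-property of a reflexive space passes to its dual. For reflexive pairs, the $V$-property and the WMP are independent. One direction is Theorem \ref{thm:example}, and the other is the pair $(\ell_p,\ell_q)$ with $1<p<q<\infty$, as noted in \cite{JMR}.
\end{remark}

Theorem \ref{thm:pairs} gives no information about a pair on which all operators attain their norm, and the proof of Theorem \ref{thm:spaces} depends on compact approximations of the identity. In particular, our methods leave the following case undecided.

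\begin{question}
Can a $V$-space without the compact approximation property fail the WMP?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGPT} R.M.~Aron, D.~Garc\'ia, D.~Pellegrino and E.V.~Teixeira, \emph{Reflexivity and nonweakly null maximizing sequences}, Proc. Amer. Math. Soc. \textbf{148} (2020), 741--750.

\bibitem{CJ} C.-M.~Cho and W.B.~Johnson, \emph{A characterization of subspaces $X$ of $\ell_p$ for which $K(X)$ is an $M$-ideal in $L(X)$}, Proc. Amer. Math. Soc. \textbf{93} (1985), 466--470.

\bibitem{E} P.~Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. \textbf{130} (1973), 309--317.

\bibitem{GMPZ} D.~Garc\'ia, M.~Maestre, D.~Pinasco and I.~Zalduendo, \emph{The weak maximizing property, compact perturbations and duality}, arXiv:2609.23198.

\bibitem{HK} M.~Han and S.K.~Kim, \emph{M-ideals of compact operators and norm attaining operators}, arXiv:2402.12070.

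\bibitem{JMR} M.~Jung, G.~Mart\'inez-Cervantes and A.~Rueda Zoca, \emph{Rank-one perturbations and norm-attaining operators}, arXiv version of January 2023.

\bibitem{K} N.J.~Kalton, \emph{$M$-ideals of compact operators}, Illinois J. Math. \textbf{37} (1993), 147--169.

\bibitem{KW} N.J.~Kalton and D.~Werner, \emph{Property $(M)$, $M$-ideals, and almost isometric structure of Banach spaces}, J. Reine Angew. Math. \textbf{461} (1995), 137--178.

\bibitem{KOS} V.A.~Khatskevich, M.I.~Ostrovskii and V.S.~Shulman, \emph{Extremal problems for operators in Banach spaces arising in the study of linear operator pencils}, Integral Equations Operator Theory \textbf{51} (2005), 109--119.

\bibitem{KM} J.-L.~Krivine and B.~Maurey, \emph{Espaces de Banach stables}, Israel J. Math. \textbf{39} (1981), 273--295.

\bibitem{L} J.~Lindenstrauss, \emph{On nonseparable reflexive Banach spaces}, Bull. Amer. Math. Soc. \textbf{72} (1966), 967--970.

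\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{Mi} V.~Miranda, \emph{The weak maximizing property for $(L_p([0,1]),L_q([0,1]))$}, arXiv:2607.13732.

\bibitem{O} M.I.~Ostrovskii, \emph{Extremal problems for operators in Banach spaces arising in the study of linear operator pencils, II}, Integral Equations Operator Theory \textbf{51} (2005), 553--564.

\bibitem{S} S.~Simons, \emph{A convergence theorem with boundary}, Pacific J. Math. \textbf{40} (1972), 703--708.

\end{thebibliography}

\end{document}
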